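# Edge-Disjoint Cycles in Eulerian Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Packing edge-disjoint cycles is W[1]-hard on general digraphs, but Gutin, Jones, Sheng, and Wahlström showed that it is fixed-parameter tractable on Eulerian digraphs. The reason is that an Eulerian digraph with at most $k$ edge-disjoint cycles has bounded undirected width. The first polynomial bound, of order $k^4$, follows from a recent Erdős–Pósa theorem of Galby, Sharma, and van der Steenhoven.

In this paper, we determine the correct exponent: such a digraph has carving width $k^{1+o(1)}$. Consequently, $k$ edge-disjoint cycles can be detected in an Eulerian digraph in time $2^{k^{1+o(1)}}\cdot|G|^{O(1)}$, whereas time $2^{o(k)}\cdot|G|^{O(1)}$ would contradict the Exponential Time Hypothesis. We also improve the quartic Erdős–Pósa bound to $k^{2+o(1)}$.

The main tool is a sparsification theorem. In an acyclic Eulerian network with $n$ inputs, one can split off all but $n^{1+o(1)}$ vertices while preserving every undirected cut between the inputs up to a factor of $n^{o(1)}$.

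## 1 Introduction

For a digraph $G$, let $\nu(G)$ be the maximum number of edge-disjoint directed cycles. Let $\tau(G)$ be the minimum size of a *feedback edge set*, that is, a set of edges meeting all directed cycles.

Reed, Robertson, Seymour, and Thomas [RRST96] proved Younger's conjecture that $\tau$ is bounded by a function of $\nu$. Their function is not elementary. An elementary bound is due to Hatzel, Kreutzer, Milani, and Muzi [HKMM24], and a polynomial one follows from the polynomial Directed Grid Theorem (see [CILNS26] and [AKKW16]). None of this makes the packing problem tractable: Slivkins [Sli10] showed that deciding $\nu(G)\ge k$ is W[1]-hard.

*Eulerian digraphs.* A digraph is *Eulerian* if every vertex has equal in-degree and out-degree. Cavallaro, Kawarabayashi, and Kreutzer [CKK24] proved that the edge-disjoint paths problem is fixed-parameter tractable on this class. Their approach rests on two features of Eulerian digraphs. Undirected cuts control directed routing. And once edge-disjoint cycles meet each other richly enough, forming a *router*, other parts of the graph become irrelevant. We apply these ideas to the following problem.

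**Definition 1.1 (Eulerian Edge-Disjoint Cycles Problem).** Given an Eulerian digraph $G$ and an integer $k$, decide whether $\nu(G)\ge k$.

Gutin, Jones, Sheng, and Wahlström [GJSW14] showed that this problem is fixed-parameter tractable. Either the answer is yes, or the underlying undirected graph has bounded width and dynamic programming applies. The running time is thus governed by a structural question: *how large can the width of an Eulerian digraph with $\nu\le k$ be?*

The bound in [GJSW14] is inherited from [RRST96]. Galby, Sharma, and van der Steenhoven [GSS26] recently proved that $\tau=O(\nu^4)$ in Eulerian digraphs. This gives width $O(k^4)$, the best bound we are aware of. From below, two vertices joined by $k$ edges in each direction have $\nu=k$ and carving width $2k$. Our main result closes this gap up to a subpolynomial factor.

**Theorem 1.2.** *Every Eulerian digraph $G$ with $\nu(G)\le k$ has carving width at most*
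$$k\cdot 2^{O(\sqrt{\log k}\,\log\log k)}=k^{1+o(1)}.$$

This also determines the parameter dependence of the packing problem.

**Theorem 1.3.** *The Eulerian Edge-Disjoint Cycles Problem can be solved in time $2^{k^{1+o(1)}}\cdot|G|^{O(1)}$. It cannot be solved in time $2^{o(k)}\cdot|G|^{O(1)}$ unless the Exponential Time Hypothesis fails.*

**Corollary 1.4.** *Every Eulerian digraph $G$ with $\nu(G)\le k$ satisfies $\tau(G)\le k^{2+o(1)}$.*

Unlike the two theorems, Corollary 1.4 is not claimed to have the optimal exponent. We return to this in Section 9.

**Some notation.** Digraphs are finite and may have loops and parallel edges. Eulerian digraphs need not be connected. Cycles are directed, and logarithms are binary. For $U\subseteq V(G)$, we write $\delta(U)$ for the set of edges, in either direction, with exactly one end in $U$.

A *carving* of $G$ is obtained by splitting $V(G)$ into two non-empty sets, its *children*, and continuing recursively until only singletons remain. Its width is the maximum of $|\delta(U)|$ over all sets $U$ that occur. The *carving width* of $G$ is the minimum width of a carving [ST94].

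## 2 Structure of the proof

The main theorem follows from a statement about a single cut, which we prove in Section 7.

**Theorem 2.1 (Bisection Theorem).** *There is a function $\lambda\ge1$ with $\lambda(N)=2^{O(\sqrt{\log N}\log\log N)}$ such that the following holds. Let $G$ be Eulerian with $\nu(G)\le k$, where $k\ge1$. Let $T$ be a set of vertices of in-degree one, and let $N\ge\max\{k,|T|,\tau(G),4\}$. Then there is $X\subseteq V(G)$ with $|X\cap T|=\lfloor|T|/2\rfloor$ and*
$$|\delta(X)|\le\lambda(N)\sqrt{k\cdot\max\{k,|T|\}}.$$

*Proof of Theorem 1.2 and Corollary 1.4.* Choose a constant $N_0\ge4$ such that $100\lambda(N)^2+1\le\sqrt N$ for all $N\ge N_0$. Put
$$N=\max\{\tau(G),k^2,N_0\},\qquad w=\lceil100\lambda(N)^2k\rceil.$$
Then $w\le k\sqrt N\le N$. We show that every set $U$ with $|U|\ge2$ and $|\delta(U)|\le w$ splits into two non-empty sets whose cuts have at most $w$ edges.

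1. Suppose $|\delta(U)|\le4w/5$. By Observation 4.1, every vertex is incident with at most $2k\le w/5$ edges. So we may split any single vertex from $U$.
2. Suppose $|\delta(U)|>4w/5$. Subdivide each edge of $\delta(U)$ and let $T$ be the set of new vertices. Theorem 2.1 gives a set $X$ bisecting $T$ with $|\delta(X)|\le w/10$. Each of $U\cap X$ and $U\setminus X$ has a cut of size at most $(w+1)/2+w/10\le4w/5$. In particular, neither of them equals $U$.

Hence $G$ has carving width at most $w$. By Lemma 4.2, $\tau(G)\le kw\le k^2\sqrt N$. If $N=\tau(G)$, this forces $N\le k^4$. Thus $N\le\max\{k^4,N_0\}$ in every case, and both statements follow. $\square$

**The main idea** behind Theorem 2.1 is to shrink $G$ without changing its undirected cuts by much. An Eulerian digraph with $m$ edges and $\nu\le k$ has a bisection of size roughly $\sqrt{km}$, so it suffices to bring $m$ down to roughly $\max\{k,|T|\}$. We do this in three steps.

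**Step 1: Making the graph acyclic.** Cutting open a feedback edge set gives an acyclic network, which we can process in topological order. The alternating concentric cycles, or *swirls*, that must be handled in [CKK24] do not occur in such a network.

**Step 2: Sketching the network.** This is the core of the proof. We sweep through the network slab by slab and split off almost all vertices. We keep two kinds of vertices.

- At a *meeting*, two strands from different clusters touch (Section 5.1). Meetings make each cluster an expander, which acts as a sparse router and renders most of the later network irrelevant.
- A *rim* is a sub-network of much smaller breadth that captures the connections between the parts of a slab (Section 5.2). Rims are treated recursively.

We can afford to insist on meetings only when most of the connectivity of the slab has been recorded by earlier rims. A system of probability vectors detects when this is the case. As a result, each level of recursion loses only a constant factor in the cuts, apart from an additive term.

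**Step 3: Iterating.** The sketch is smaller than $G$ and still has few cycles, so it has a smaller feedback edge set. After $O(\log\log N)$ repetitions we reach the required size.

Several ingredients come from elsewhere. The entropy arguments are adapted from the cut-matching game [KRV09, KKOV07]. The aim of Step 2 is that of vertex sparsifiers [Moi09] and treewidth sparsifiers [CC15] in undirected graphs. The difference is that our only operation is splitting off along directed paths.

## 3 Preliminaries

### 3.1 Notation

As in [CKK24], it is convenient to allow edges without ends.

**Definition 3.1 (Networks).** A *network* $W$ is an acyclic digraph in which an edge may lack its tail, its head, or both, and in which every vertex has in-degree equal to its out-degree, either one or two. Edges without a tail are *inputs*, and edges without a head are *outputs*. There are equally many of each, and this number is the *breadth* $b(W)$.

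For $U\subseteq V(W)$, the network $W[U]$ consists of $U$ and all edges with an end in $U$, where ends outside $U$ are forgotten. We write $b(U)=b(W[U])$.

A *routing* pairs the in-edges with the out-edges at every vertex. It decomposes $W$ into paths from inputs to outputs, called *strands*.

A *labelling* assigns a label to every vertex and every input. We regard the label of an input as the label of its missing tail. An edge with a head is *mixed* if its two ends have different labels.

**Definition 3.2 (Sketches).** A *sketch* $S$ of $W$ consists of a routing and a set of *kept* vertices. Its *size* is the number of kept vertices.

Let $\chi$ colour the inputs with $0$ and $1$, and let the kept vertices be coloured as well. Each edge receives the colour of the last kept vertex preceding it on its strand or, if there is none, the colour of the input of that strand. An edge is *paid* if its head is kept and has a different colour than the edge.

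Let $\kappa_S(\chi)$ be the minimum number of paid edges over all colourings of the kept vertices. We write $\kappa_W$ for $\kappa_S$ when all vertices are kept. The sketch $S$ has *quality* $Q$ if $\kappa_W(\chi)\le Q\,\kappa_S(\chi)$ for all $\chi$.

Thus $\kappa_W(\chi)$ is the minimum undirected cut between the two colour classes of inputs. The value $\kappa_S(\chi)$ is the same quantity after splitting off all vertices that are not kept. The following is immediate.

**Observation 3.3.**

1. Changing $\chi$ on one input changes $\kappa_S(\chi)$ by at most one.
2. Keeping fewer vertices does not increase $\kappa_S$.
3. Suppose a path has no paid edge and follows the routing at all vertices that are not kept. Then all its edges and kept vertices have the same colour.

**Lemma 3.4.** *Let $S'$ be a sketch of $W$ with kept set $Z$, and let $S''$ be a sketch of $W[Z]$ of quality $Q\ge1$. Let $S$ be the sketch that agrees with $S''$ on $Z$ and with $S'$ elsewhere. Then $\kappa_{S'}\le3Q\,\kappa_S$.*

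*Proof.* Take an optimal colouring for $S$ and $\chi$, with $a$ paid edges. Let $\psi$ be the resulting colouring of the inputs of $W[Z]$. Then $\kappa_{S''}(\psi)\le a$, so some colouring of $Z$ has at most $Qa$ paid edges in $W[Z]$ with respect to $\psi$. We use this colouring for $S'$.

An output of $W[Z]$ retains its colour unless its $S''$-strand contains a paid edge in one of the two colourings. So at most $(Q+1)a$ outputs change colour. Each of them affects at most one input of $W[Z]$. Hence $\kappa_{S'}(\chi)\le Qa+(Q+1)a$. $\square$

### 3.2 General results

We use two approximate duality theorems. The first is stated in a slightly weakened form.

**Theorem 3.5 (Seymour [Sey95]).** *There is a constant $c_1$ such that the following holds. If the edges of a digraph $G$ have non-negative weights of total $s$, and every cycle has weight at least one, then $\tau(G)\le c_1s\log^2(s+2)$.*

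**Theorem 3.6 (Garg, Vazirani, and Yannakakis [GVY96]).** *Let $h$ pairs of vertices be given in an undirected graph with unit edge capacities. Let $x$ be the maximum total value of a fractional multiflow between these pairs. Then some set of $O(x\log(h+1))$ edges separates every pair.*

For probability vectors $p,q$, let $\Delta(p,q)=\frac12\|p-q\|_1$. Let $H$ denote entropy, taken with natural logarithms. Entropy is concave, and Pinsker's inequality gives
$$2H\!\left(\tfrac{p+q}{2}\right)-H(p)-H(q)\ \ge\ \Delta(p,q)^2.\tag{1}$$

## 4 Eulerian Digraphs

### 4.1 Basics of Eulerian digraphs

**Observation 4.1.** Let $G$ be Eulerian.

1. Exactly half of the edges of $\delta(U)$ enter $U$.
2. Every vertex has in-degree at most $\nu(G)$, because $G$ decomposes into cycles.
3. There is a linear order of $V(G)$ in which every initial segment $X$ satisfies $|\delta(X)|\le2\tau(G)$. Indeed, take an order with $\tau(G)$ backward edges and apply the first statement.
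4. Splitting off does not increase $\nu$, because edge-disjoint cycles of the resulting graph correspond to edge-disjoint closed trails of $G$.

**Lemma 4.2.** *If $G$ is Eulerian, $\nu(G)\le k$, and $G$ has a carving of width at most $w$, where $w\ge k$, then $\tau(G)\le kw$.*

*Proof.* As long as a cycle remains, choose a minimal set $U$ of the carving that contains a remaining cycle, and record this cycle. If $U$ is a singleton, delete its at most $k$ in-edges. Otherwise delete the at most $w$ edges entering one of the two children of $U$.

By minimality, no remaining cycle meets $U$ afterwards. So the recorded cycles are disjoint, and there are at most $k$ steps. $\square$

The next lemma is the usual greedy argument for cycle packing (compare [KNSVY07]).

**Lemma 4.3.** *A digraph $G$ with $m$ edges and $\nu(G)\le k$, where $k\ge1$, satisfies $\tau(G)=O(\sqrt{km}\,\log^2(m+2))$.*

*Proof.* We may assume $m>k$. Put $h=\sqrt{m/k}$, and delete a maximal family of edge-disjoint cycles of length at most $h$. This removes at most $kh=\sqrt{km}$ edges. Give every remaining edge weight $1/h$ and apply Theorem 3.5. $\square$

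### 4.2 Reducing the instance

**Lemma 4.4.** *It suffices to prove Theorem 2.1 when every vertex has in-degree one or two.*

*Proof.* Delete isolated vertices. Replace each vertex of in-degree $d\ge3$ by a network of breadth $d$ that has a routing in which every two strands meet. The wiring diagram of bubble sort is one such network. The resulting digraph $G'$ is Eulerian. Since the inserted networks are acyclic, $\nu(G')\le\nu(G)$ and $\tau(G')\le\tau(G)$.

Consider a cut of $G'$. Call a strand of an inserted network *broken* if it has vertices on both sides. The unbroken strands of one network meet pairwise, so they all lie on the same side. Put the original vertex on this side, or on either side if all strands are broken.

Each broken strand contains a cut edge inside its network and is responsible for at most two new cut edges. So we obtain a cut of $G$ of at most twice the size that divides $T$ in the same way. $\square$

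## 5 Meetings and Rims

In this section we construct the two structures that a sketch will keep. Both constructions turn information about undirected cuts into directed paths.

### 5.1 Finding meetings

**Definition 5.1 (Meeting).** A *meeting* in a network is a pair of edge-disjoint paths that start with inputs and end at a common vertex. Meetings are *disjoint* if all their paths are pairwise edge-disjoint.

The second half of the following proof is a simple form of the stable matching argument [GS62].

**Lemma 5.2.** *For every colouring $\chi$ of the inputs of $W$, there are at least $\kappa_W(\chi)/4$ disjoint meetings, each using inputs of both colours.*

*Proof.* Take one copy of $W$ and one reversed copy, with unit capacities. Join each vertex of the first copy to its twin in the second by an edge of infinite capacity. Let $f$ be the value of a maximum flow from the inputs of colour $0$ in the first copy to the inputs of colour $1$ in the second.

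A minimum cut gives a set $X$ of at most $f$ edges of $W$ such that no vertex is reachable in $W-X$ from inputs of both colours. Let $R$ be the set of vertices reachable from colour $0$, and let $R'$ be the set of vertices reachable from neither colour. Give colour $0$ to $R$ and colour $1$ to all other vertices.

Every paid edge lies in $X$ or leaves $R'$. All edges entering $R'$ lie in $X$, and equally many edges leave $R'$. Hence $\kappa_W(\chi)\le2f$.

The flow yields edge-disjoint paths $P_1,\dots,P_f$ from inputs of colour $0$ and edge-disjoint paths $Q_1,\dots,Q_f$ from inputs of colour $1$, where $P_i$ and $Q_i$ end at the same vertex. Visit the vertices in topological order. Whenever the current vertex lies on an unstopped path of each colour, stop both paths there and pair them. Repeat this as long as possible before moving on.

After a vertex has been visited, all unstopped paths containing it have the same colour. So the stopped initial segments are edge-disjoint and form disjoint meetings. For each $i$, at least one of $P_i$ and $Q_i$ is stopped. Thus there are at least $f/2$ meetings. $\square$

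### 5.2 Building a rim

If a labelling has few mixed edges, we can surround them by a sub-network of small breadth and split off everything else. At the same time we can preserve most of a given family of meetings.

**Lemma 5.3 (Rim Lemma).** *Let $W$ have a labelling with $y$ mixed edges, and let $\mathcal M$ be a family of disjoint meetings. There is a sketch $S$ whose kept set $Z$, called the* rim*, satisfies $b(Z)\le4y$ and has the following properties.*

1. *All but at most $6y$ meetings of $\mathcal M$ avoid $Z$ and follow the routing of $S$.*
2. *Let $A$ be the set of the at most $4y$ inputs whose strands meet $Z$. Let $\chi$ and $\sigma$ be colourings of the inputs, where $\sigma$ is constant on each label. Then*
$$\kappa_W(\sigma)\le9\,\kappa_S(\chi)+7\,|\{a\in A:\chi(a)\ne\sigma(a)\}|.$$

*Proof.* We first work with a single label $K$. Let $V_K$ be the set of vertices with this label. An input of $W[V_K]$ is *foreign* if it is a mixed edge of $W$. Otherwise it is an input of $W$ with label $K$, and we call it a *home* input. Let $y_K$ be the number of foreign inputs, so that $\sum_Ky_K=y$.

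A multiset $M$ of vertices is *linkable* if $W[V_K]$ contains edge-disjoint paths that start with home inputs and whose last vertices form $M$. Sub-multisets of linkable multisets are linkable.

Fix any routing of $W[V_K]$ and call its strands *guides*. Start with $M=\emptyset$, and consider in turn the guides that start with a foreign input. If the current guide has a vertex $v$ such that $M+v$ is linkable, add the first such vertex to $M$. At the end $|M|\le y_K$. Put
$$Z_K^0=\{v\in V_K: M+v\text{ is not linkable}\},\qquad Z_K=Z_K^0\cup M.$$
The head of every foreign input lies in $Z_K$. Fix paths linking $M$ and call them *red*.

**Claim 1.** For any choice of red paths, no red path leaves $Z^0_K$. Moreover, every edge entering $Z_K^0$, other than a foreign input, lies on a red path. Consequently $b(Z_K)\le4y_K$.

*Proof.* By the augmenting path criterion, $M+v$ is linkable if and only if $v$ can be reached from an unused home input by traversing unused edges forwards and red edges backwards. The first two statements follow.

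At most $y_K+|M|$ edges therefore enter $Z_K^0$. At most $2|M|$ further edges enter $Z_K$. $\dashv$

Let $\mathcal P$ be the set of paths of meetings in $\mathcal M$ that start with a home input and lie in $W[V_K]$. The next claim is a version of Pym's linkage theorem [Pym69, CHR03].

**Claim 2.** The red paths can be chosen so that at most $y_K$ paths of $\mathcal P$ share an edge with them.

*Proof.* Choose the red paths to minimise the number of pairs of edges that are consecutive on a red path but not on a path of $\mathcal P$. Let $e$ be the first red edge of some $P\in\mathcal P$.

Suppose $e$ is not the first edge of $P$. In the red path containing $e$, replace the part before $e$ by the part of $P$ before $e$. The red paths remain edge-disjoint and the number of such pairs decreases, a contradiction. So $P$ starts with the input of a red path, and there are at most $y_K$ of these. $\dashv$

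Now let $Z=\bigcup_KZ_K$, so that $b(Z)\le4y$. Discard every meeting that contains a mixed edge, meets $Z$, or shares an edge with a red path. These conditions remove at most $y$, $4y$, and $y$ meetings, respectively.

The red paths and the paths of the remaining meetings are pairwise edge-disjoint. So there is a routing that all of them follow. Let $S$ consist of this routing and the kept set $Z$. This proves the first property.

For the second property, extend $\sigma$ to all labels. Take an optimal colouring for $S$ and $\chi$, with $s$ paid edges. Let $\alpha$ be the number of $a\in A$ with $\chi(a)\neq\sigma(a)$. An *exit* is an edge from $Z_K$ to $V_K\setminus Z_K$ for some $K$. It is *bad* if its colour is not $\sigma(K)$.

**Claim 3.** There are at most $4s+3\alpha$ bad exits.

*Proof.* Every red path ends in $Z$, so its input lies in $A$. Call a red path *spoiled* if it contains a paid edge or if $\chi$ and $\sigma$ differ on its input. At most $s+\alpha$ red paths are spoiled. On an unspoiled red path for $K$, all edges and kept vertices have colour $\sigma(K)$.

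We assign to each exit $e$ a red path and a *trace*. For each vertex of $M$, fix one red path ending there. If the tail of $e$ lies in $M$, assign the red path of this vertex, and let the trace be empty.

Otherwise follow the guide of $e$ backwards as long as its vertices lie in $Z_K^0\setminus M$. Let $f$ be the edge by which the guide enters this stretch. The trace is the part of the guide from $f$ up to, but excluding, $e$.

The edge $f$ is not a foreign input. Suppose it were. Since the head of $e$ is outside $Z_K^0$, this guide contributed a vertex to $M$ at or before the head of $e$. But none of these vertices lies in $M$.

So either the tail of $f$ lies in $M$, or $f$ lies on a red path by Claim 1. In both cases we assign the corresponding red path to $e$.

If $e$ is bad, then its trace contains a paid edge or its red path is spoiled. The traces are edge-disjoint. Each red path is assigned at most three times: twice through the out-edges of its last vertex, and once through the edge by which it enters $Z_K^0$. So there are at most $s+3(s+\alpha)$ bad exits. $\dashv$

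We now colour all of $W$, with the inputs coloured by $\sigma$. Retain the colours on $Z$, and give $V_K\setminus Z_K$ the colour $\sigma(K)$.

Foreign inputs have their heads in $Z$. So a paid edge whose head is outside $Z$ is a bad exit.

Consider a paid edge whose head is in $Z$ and which was not already paid in $S$. Its colour has changed, so it has no tail in $Z$. Follow its strand backwards through vertices outside $Z$. These vertices all have the same label, and we reach a bad exit or an input counted by $\alpha$. Distinct edges lead to distinct exits or inputs.

Therefore $\kappa_W(\sigma)\le s+2(4s+3\alpha)+\alpha=9s+7\alpha$. $\square$

## 6 Sketching a Network

The main theorem of this section reads as follows.

**Theorem 6.1 (Sketch Theorem).** *Let $N\ge4$. Every network of breadth $n\le N$ has a sketch of quality $2^{O(\sqrt{\log N})}$ and size $n\cdot2^{O(\sqrt{\log N}\log\log N)}$.*

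It is obtained by iterating the next lemma. All constants hidden in the $O$-notation are absolute.

**Lemma 6.2.** *Let $n,\mu,\ell$ be positive integers with $\mu\le n\le2^\ell$, and let $Q,\Lambda\ge1$. Suppose every network of breadth $b\le32\mu\ell$ has a sketch of quality $Q$ and size at most $\Lambda b$. Then every network $W$ of breadth $n$ has a sketch of quality $O(Q+(n/\mu)^3\ell^9)$ and size $O(\Lambda\ell^5n)$.*

We describe the construction in Section 6.1, bound its size in Section 6.2, and bound its quality in Section 6.3.

### 6.1 The rounds

Call the inputs of $W$ *tokens*. We route the vertices in rounds, following a topological order. At any time, each token has been carried by the routing chosen so far to a *current edge*.

We maintain two objects:

- a multigraph on the tokens, initially without edges, whose edges are called *links*;
- for each token $v$, a probability vector $p_v$ on the tokens, initially the point mass at $v$.

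Put $\varphi=\mu/(8n\ell)$ and $\theta=1/128$. As long as unrouted vertices remain, we perform the following round.

**Forming clusters.** Start with the set of all tokens. Whenever a current set $C$ has a subset $B$ with $|B|\le|C|/2$ that is joined to $C\setminus B$ by fewer than $\varphi|B|$ links, split $C$ into $B$ and $C\setminus B$. Call the final sets *clusters*.

Each token lies on the smaller side of at most $\ell$ splits. Hence
$$\text{at most }\varphi n\ell=\mu/8\text{ links join different clusters.}\tag{2}$$
Replace each $p_v$ by the average $p_C$ of the vectors in its cluster $C$.

**Choosing a slab.** Give the clusters distinct codes in $\{0,1\}^\ell$. The $\ell$ coordinates define $\ell$ colourings of the tokens. We regard an initial segment of the unrouted vertices as a network whose inputs are all $n$ current edges, identified with the tokens.

The *slab* is the shortest such segment in which one of the $\ell$ colourings has $\kappa\ge8\mu$. If there is none, the slab consists of all remaining vertices and the round is *final*.

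Adding a vertex increases $\kappa$ by at most one. So all $\ell$ colourings have $\kappa\le8\mu$ in the slab. Label each token by its code, and label each vertex by the string of its $\ell$ optimal colours. This *cluster labelling* has at most $8\mu\ell$ mixed edges.

Let $x_C$ be the number of mixed edges with an end labelled by the code of $C$. Then $\sum_Cx_C\le16\mu\ell$.

**Choosing the type of the round.** Call two tokens $v,w$ *far* if $\Delta(p_v,p_w)>1/2$. View the slab as an undirected graph, giving each input its own end vertex. If the round is not final and some set $Y$ of at most $\mu/6$ edges separates all far pairs, the round is a *linking round*. Otherwise it is a *mixing round*.

**A linking round.** By Lemma 5.2 there are $2\mu$ disjoint meetings, each between tokens of different clusters. Label the slab by the components left after deleting $Y$, and apply the Rim Lemma to this labelling and these meetings.

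At least $\mu$ meetings survive. Choose exactly $\mu$ of them. For each one, keep its last vertex and add a link between its two tokens.

Next, let $R$ consist of the set $A$ from the Rim Lemma together with any $\min\{x_C,|C|\}$ tokens from each cluster $C$. Then $|R|\le17\mu\ell$. *Reset* each $v\in R$, that is, replace $p_v$ by the point mass at $v$.

**A mixing round.** Apply the Rim Lemma to the cluster labelling, with no meetings. If the round is not final, Theorem 3.6 gives a multiflow of value $\Omega(\mu/\ell)$ between far pairs in the slab. In the final round, take the zero flow.

Let $f_{vw}=f_{wv}$ be the amount of flow between $v$ and $w$. Input edges have capacity one, so $\sum_wf_{vw}\le1$. Update all vectors simultaneously by
$$p_v\leftarrow p_v+\theta\sum_wf_{vw}(p_w-p_v).\tag{3}$$

**Finishing the round.** In either case the rim $Z$ has breadth at most $32\mu\ell$. Outside $Z$ we use the routing from the Rim Lemma. Inside $Z$ we use a sketch of quality $Q$ and size at most $\Lambda b(Z)$, as given by the hypothesis.

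Let $S$ be the sketch of $W$ obtained when all rounds are complete, and let $r$ be the number of rounds.

### 6.2 Bounding the number of rounds

**Lemma 6.3.** *There are at most $8n\ell/\mu$ linking rounds.*

*Proof.* For this proof only, give each token $v$ a second vector $q_v$, initially the point mass at $v$. Whenever a link is added, replace the vectors of its two tokens by their average. The sum $\sum_vH(q_v)$ starts at zero, never decreases, and is at most $n\ell$.

Consider the clusters of a linking round. Define the *leak* of $v$ as the mass of $q_v$ outside the cluster of $v$. Replay the earlier links with respect to this fixed partition. A link inside a cluster preserves the total leak, and any other link increases it by at most one.

By (2), the total leak is at most $\mu/8$. So at most $\mu/2$ tokens have leak greater than $1/4$. The $\mu$ new links form a matching between different clusters. Hence at least $\mu/2$ of them join two tokens of leak at most $1/4$, and the vectors of these tokens are at distance at least $1/2$. By (1), the round increases the total entropy by at least $\mu/8$. $\square$

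**Lemma 6.4.** *We have $r=O(n\ell^4/\mu)$, and $S$ has size $O(\Lambda\ell^5n)$.*

*Proof.* Consider $\sum_vH(p_v)$, which always lies between $0$ and $n\ell$. Averaging within clusters does not decrease it. The resets of one linking round decrease it by at most $17\mu\ell^2$. By Lemma 6.3, all resets together decrease it by $O(n\ell^3)$.

In (3), the new $p_v$ is a convex combination of the old $p_v$ and the midpoints $(p_v+p_w)/2$, where the midpoints have weights $2\theta f_{vw}$. By concavity and (1), a mixing round that is not final increases the total entropy by at least
$$\sum_{\{v,w\}}2\theta f_{vw}\,\Delta(p_v,p_w)^2=\Omega(\mu/\ell).$$
This gives the bound on $r$. Each round keeps at most $32\Lambda\mu\ell+\mu$ vertices. $\square$

### 6.3 Preserving the cuts

Fix a colouring $\chi$ of the tokens, and put $a=\kappa_S(\chi)$. Note that the construction of $S$ did not depend on $\chi$. For round $j$ we use the following notation.

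- $\kappa_j$ is the cut function of the slab.
- $s_j$ is the value at $\chi$ of the cut function of the sketch given by the Rim Lemma, in which the whole rim is kept.
- $\sigma_j$ gives each cluster its majority colour under $\chi$, with ties broken arbitrarily.
- $m_j$ is the number of tokens on which $\chi$ and $\sigma_j$ differ.

**Lemma 6.5.** *The following hold.*

1. $\kappa_W(\chi)\le2\sum_j\kappa_j(\chi)$.
2. $\sum_js_j\le(3Q+r)\,a$.
3. $m_j\le ra/\varphi$ *for every* $j$.

*Proof.* For the first statement, colour each slab optimally. Consider an edge that is paid in $W$ but not in the slab containing its head. Its tail lies in an earlier slab, and has a colour different from the colour of its token under $\chi$. So the strand of this token has a paid edge in that earlier slab. Each token leaves each slab only once, which proves the inequality.

For the other two statements, take an optimal colouring for $S$ and $\chi$. Call a token *broken* if its strand contains a paid edge. At most $a$ tokens are broken.

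Let $a_j$ be the number of paid edges with head in slab $j$. Let $\chi_j$ be the colouring of the current edges at the start of round $j$. It differs from $\chi$ only on broken tokens. Observation 3.3 and Lemma 3.4 give $s_j\le3Qa_j+a$. Summing over $j$ proves the second statement.

The strands of two linked tokens share a kept vertex. So if $\chi$ differs on them, one of them is broken. Each token has at most $r$ links, and hence at most $ra$ links join tokens of different colours. On the other hand, no cluster can be split further. So at least $\varphi m_j$ links join tokens of different colours. $\square$

It remains to compare each slab with its rim. In a linking round the rim may miss much of the connectivity between the clusters. The next lemma charges the missing part to earlier mixing rounds.

**Lemma 6.6.** $\sum_j\kappa_j(\chi)\le18\sum_js_j+160\sum_jm_j$.

*Proof.* At any time, let
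$$d_v=p_v(\{u:\chi(u)\ne\chi(v)\}).$$
If round $j$ is a linking round, let $D_j=\sum_{v\in R}d_v$, evaluated just before the resets. Otherwise let $D_j=0$.

**Claim 1.** $\kappa_j(\chi)\le9s_j+16m_j+32D_j$ for every $j$.

*Proof.* By Observation 3.3, $\kappa_j(\chi)\le m_j+\kappa_j(\sigma_j)$. In a mixing round, the Rim Lemma gives $\kappa_j(\sigma_j)\le9s_j+7m_j$, and we are done.

Now consider a linking round. Call a cluster $C$, and each of its tokens, *deviant* if
$$p_C(\{u:\chi(u)\ne\sigma_j(C)\})\ge1/4.$$
If two non-deviant tokens have different colours under $\sigma_j$, their vectors are at distance greater than $1/2$. They are then far, and hence separated by $Y$. So there is a colouring $\sigma'$ that is constant on the components left by $Y$ and agrees with $\sigma_j$ on all non-deviant tokens.

Let $\rho$ be the number of deviant tokens in $R$. Since $A\subseteq R$, the Rim Lemma gives
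$$\kappa_j(\sigma')\le9s_j+7(m_j+\rho).$$

Giving all tokens of a cluster $C$ one common colour increases $\kappa_j$ by at most $|C|$. It also increases $\kappa_j$ by at most $x_C$, because we may give this colour to all vertices labelled by the code of $C$. We apply this to each deviant cluster in turn. As $R$ contains $\min\{x_C,|C|\}$ tokens of $C$, we obtain $\kappa_j(\sigma_j)\le\kappa_j(\sigma')+\rho$.

Altogether $\kappa_j(\chi)\le9s_j+8m_j+8\rho$. Finally, a deviant token $v$ with $\chi(v)=\sigma_j(v)$ has $d_v\ge1/4$. So $\rho\le m_j+4D_j$. $\dashv$

**Claim 2.** $\sum_jD_j\le2\sum_jm_j+2\theta\sum_j\kappa_j(\chi)$.

*Proof.* The potential $\Psi=\sum_vd_v$ starts at zero and is never negative. The resets of round $j$ decrease it by exactly $D_j$. We bound its increases.

First consider averaging within clusters. If $\chi(v)$ is replaced by $\sigma_j(v)$ in the definition of $d_v$, the sum changes by at most $m_j$. The modified sum is invariant under averaging. So averaging increases $\Psi$ by at most $2m_j$.

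Next consider the update (3). We have $p_w(\{u:\chi(u)\ne\chi(v)\})=d_w$ if $\chi(v)=\chi(w)$, and this quantity is at most $d_w+1$ in any case. Since $f$ is symmetric, $\Psi$ increases by at most
$$2\theta\sum_{\{v,w\}:\ \chi(v)\ne\chi(w)}f_{vw}.$$
All the flow in this sum crosses a minimum cut for $\chi$ in the slab. So the increase is at most $2\theta\kappa_j(\chi)$. $\dashv$

Combining the two claims gives
$$\sum_j\kappa_j(\chi)\le9\sum_js_j+80\sum_jm_j+64\theta\sum_j\kappa_j(\chi).$$
Since $64\theta=1/2$, the lemma follows. $\square$

*Proof of Lemma 6.2.* The size is bounded in Lemma 6.4. Lemmas 6.5 and 6.6 give
$$\kappa_W(\chi)=O(Q+r+r^2/\varphi)\cdot\kappa_S(\chi).$$
By Lemma 6.4, $r^2/\varphi=O((n/\mu)^3\ell^9)$. $\square$

### 6.4 The recursion

*Proof of Theorem 6.1.* We first show that every network of breadth $n$ has a sketch of quality $n$ and size at most $n$. Fix any routing. Form a graph on the strands with one edge for each vertex at which two strands meet. Keep the vertices corresponding to a spanning forest of this graph.

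If $\kappa_S(\chi)=0$, then $\chi$ is constant on each component, and so $\kappa_W(\chi)=0$. Otherwise $\kappa_W(\chi)\le n\le n\,\kappa_S(\chi)$.

Now put $\ell=\lceil\log N\rceil$ and $t=\lceil2^{\sqrt\ell}\rceil$. We construct $Q_i$ and $\Lambda_i$ such that every network of breadth $n\le\min\{N,32\ell t^{i+1}\}$ has a sketch of quality $Q_i$ and size at most $\Lambda_in$. By the above we may take $Q_0=32\ell t$ and $\Lambda_0=1$.

For $i\ge1$ and $n>32\ell t$, apply Lemma 6.2 with $\mu=\lfloor n/(32\ell t)\rfloor$. Then $32\mu\ell\le n/t$ and $n/\mu\le64\ell t$. So, for an absolute constant $c$, we may take
$$Q_i=c\,(Q_{i-1}+t^3\ell^{12}),\qquad\Lambda_i=c\,\ell^5\Lambda_{i-1}.$$
For $i=\lceil\sqrt\ell\rceil$ we have $t^i\ge N$, and the stated bounds follow. $\square$

## 7 The Bisection Theorem

We now return to closed Eulerian digraphs. Throughout this section we fix $k$, $T$, and $N$ as in Theorem 2.1. By Lemma 4.4, we assume that all in-degrees are one or two.

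Let $\beta(G)$ be the minimum of $|\delta(X)|$ over all sets $X$ with $|X\cap T|=\lfloor|T|/2\rfloor$. By Observation 4.1, $\beta(G)\le2\tau(G)$.

**Lemma 7.1.** *There are $Q=2^{O(\sqrt{\log N})}$ and $\Lambda=2^{O(\sqrt{\log N}\log\log N)}$, both at least one, with the following property. For every such $G$ with $\nu(G)\le k$ and $\tau(G)\le N$, there is an Eulerian digraph $G'$ with in-degrees one or two, containing $T$ as vertices of in-degree one, such that*
$$\nu(G')\le k,\qquad\tau(G')\le\tau(G),\qquad\beta(G)\le3Q\,\beta(G'),$$
$$\tau(G')\le\sqrt{\Lambda k(\tau(G)+|T|)}.$$

*Proof.* Subdivide each edge of a minimum feedback edge set. Let $T^+$ consist of $T$ and the new vertices. Removing the vertices of $T^+$, while retaining their edges, gives a network $W$ of breadth $n=\tau(G)+|T|\le2N$.

Take the sketch $S$ of $W$ from Theorem 6.1, and let $Q$ be its quality. Obtain $G'$ from the subdivided graph by splitting off, along the routing, all vertices of $W$ that are not kept.

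Then $\nu(G')\le k$ by Observation 4.1. The subdivision vertices still meet all cycles and have in-degree one, so $\tau(G')\le\tau(G)$. Moreover, $G'$ has $n\cdot2^{O(\sqrt{\log N}\log\log N)}$ edges. Lemma 4.3 therefore gives the last inequality for a suitable $\Lambda$.

Let $X'$ be an optimal bisection of $G'$, with $a=\beta(G')$ cut edges. Colour each input of $W$ by the side containing its tail in $T^+$. This colouring $\chi$ satisfies $\kappa_S(\chi)\le a$. So $W$ has a vertex colouring with at most $Qa$ paid edges. Together with the given sides of $T^+$, this defines a bisection of the subdivided graph.

Every cut edge is either paid or an output of $W$. If an output is cut, then its strand contains a paid edge or corresponds to a path of $G'$ containing an edge of $\delta(X')$. So the cut has at most $Qa+(Q+1)a\le3Qa$ edges. Undoing the subdivisions does not increase its size. $\square$

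*Proof of Theorem 2.1.* Put $G_0=G$, and obtain $G_{i+1}$ from $G_i$ by Lemma 7.1. Let $h=\max\{k,|T|\}$ and $\rho_i=\max\{1,\tau(G_i)/h\}$. Then
$$\tau(G_{i+1})\le\sqrt{2\Lambda kh\rho_i},\qquad\text{and hence}\qquad\rho_{i+1}\le\sqrt{2\Lambda\rho_i}.$$
Since $\rho_0\le N$, induction gives $\rho_i\le2\Lambda N^{2^{-i}}$.

For $i=\lceil\log\log N\rceil$ we obtain $\rho_i\le4\Lambda$, and so $\tau(G_{i+1})\le3\Lambda\sqrt{kh}$. Therefore
$$\beta(G)\le(3Q)^{i+1}\beta(G_{i+1})\le(3Q)^{i+1}\cdot6\Lambda\sqrt{kh}=2^{O(\sqrt{\log N}\log\log N)}\sqrt{kh}.\qquad\square$$

## 8 Packing Cycles Algorithmically

*Proof of Theorem 1.3.* Let $w=k^{1+o(1)}$ be the bound of Theorem 1.2, chosen with $w\ge2k$. Let $L$ be the line digraph of $G$. Then $\nu(G)$ is the maximum number of vertex-disjoint cycles in $L$.

Suppose $\nu(G)<k$, so that $G$ has a carving of width at most $w$. To a set $U$ of the carving with children $U_1,U_2$, assign the bag $\delta(U)\cup\delta(U_1)\cup\delta(U_2)$. To a singleton, assign all edges incident with its vertex. This is a tree decomposition of the underlying graph of $L$ with bags of size at most $3w$.

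In time $2^{O(w)}\cdot|G|^{O(1)}$, one can either certify that the treewidth of this graph is at least $3w$ or find a decomposition of width $O(w)$ [RS95]. In the first case we answer yes.

In the second case we use the standard dynamic program for cycle packing (see [CFK+15, Chapter 7]). A state records the in-degrees and out-degrees on the bag, the pairing of the ends of open paths, and the number of completed cycles. This takes time $2^{O(w\log w)}\cdot|G|^{O(1)}$.

For the lower bound, recall that under the Exponential Time Hypothesis, 3-SAT with $n$ variables and $m$ clauses cannot be solved in time $2^{o(n+m)}$ [IPZ01]. Given a formula, we build a digraph as follows.

- For each variable $x$, take a vertex $a_x$. For each of its two literals, add a cycle through $a_x$ whose other vertices represent the occurrences of that literal.
- For each clause, take a vertex and join it by a 2-cycle to each occurrence in that clause.

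The $n+m$ variable and clause vertices meet all cycles. So in a family of $n+m$ vertex-disjoint cycles, each cycle contains exactly one of them. The cycle through $a_x$ is then the cycle of one literal, which we declare false. The cycle through a clause vertex must contain an occurrence of a true literal of that clause. Conversely, a satisfying assignment gives $n+m$ disjoint cycles in the same way.

Replacing each vertex by an edge gives a digraph $D$ of size $O(n+m)$ such that $\nu(D)\ge n+m$ if and only if the formula is satisfiable. Following [PP15], add a vertex $z$ and join it to the unbalanced vertices so as to obtain an Eulerian digraph $G$. Let $p=O(n+m)$ be the in-degree of $z$.

At most $p$ cycles of any packing contain $z$. On the other hand, after a maximum packing of $D$ is removed from $G$, the rest decomposes into cycles, exactly $p$ of which contain $z$. Hence $\nu(G)=\nu(D)+p$. Taking $k=n+m+p=O(n+m)$ completes the reduction. $\square$

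## 9 Conclusion

We have shown that an Eulerian digraph with at most $k$ edge-disjoint cycles has carving width $k^{1+o(1)}$. This exponent is optimal, as is the resulting parameter dependence for cycle packing, assuming the Exponential Time Hypothesis. It would be interesting to know whether the subpolynomial factor can be replaced by a polylogarithmic one.

The exponent of the Erdős–Pósa function for Eulerian digraphs remains undetermined. It lies between $1$ and $2$. In contrast to the width, it is tied to a question about arbitrary digraphs.

**Observation 9.1.** Suppose that $\tau=O(\nu^{1+\gamma})$ holds for all Eulerian digraphs, where $\gamma\ge0$. Then every digraph $D$ with $m\ge2$ edges satisfies $\tau(D)=O(m^{2\gamma}\nu(D))$.

*Proof.* We may assume $\nu(D)\ge1$. Arrange $m$ copies of $D$ in a ring. Add at most $m$ edges from each copy to the next so that the resulting digraph $G$ is Eulerian.

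Every cycle that is not contained in a copy uses an edge from the first copy to the second. So $\nu(G)\le m\,\nu(D)+m\le2m\,\nu(D)$, while $\tau(G)\ge m\,\tau(D)$. The claim follows since $\nu(D)\le m$. $\square$

An almost linear Erdős–Pósa bound for Eulerian digraphs would therefore give $\tau(D)\le m^{o(1)}\nu(D)$ for all digraphs. Our sketches preserve undirected cuts only, and do not suffice to prove this.
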